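# A short duality proof of uniqueness and $L^2$ stability for the non-cutoff Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and Sakamoto proved uniqueness and $L^2_{t,x,v}$ stability of large weak solutions of the non-cutoff Boltzmann equation with moderately soft potentials. We give a short, self-contained proof. We test the difference of two solutions against solutions of the adjoint equation, and we estimate these by freezing coefficients. One elementary bound for an explicit symbol controls all collision terms of top order. The proof also weakens the hypotheses: for example, any modulus of continuity in $x$ can replace logarithmic regularity.

## 1. Introduction

### Setting

Let $d\ge2$, $0<s<1$ and $-\frac d2-s<\gamma\le-2s$; in particular $|\gamma|<d$. The collision kernel is $B=|v-v_*|^\gamma b(\cos\theta)$. It is supported in $0\le\theta\le\pi/2$, and

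$$C_b^{-1}\theta^{-1-2s}\le\beta(\theta):=b(\cos\theta)\sin^{d-2}\theta\le C_b\theta^{-1-2s}.$$

As usual, $v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$, and $\theta$ is the angle between $v-v_*$ and $\sigma$. We write $h'=h(v')$, $g_*=g(v_*)$, and so on.

Put $\mu=(2\pi)^{-d/2}e^{-|v|^2/2}$, $w=\mu^{1/2}$ and $Y=\partial_t+v\cdot\nabla_x$. For $F=\mu+w\phi$, the Boltzmann equation on $[0,T]\times\mathbb R^d\times\mathbb R^d$ reads

$$Y\phi=\Gamma(w+\phi,\phi)+\Gamma(\phi,w),\qquad \Gamma(g,f)=\iint Bw_*(g_*'f'-g_*f)\,d\sigma\,dv_*.$$

The adjoint of $\Gamma(g,\cdot)$ is

$$L_gh=\iint Bg_*(w_*'h'-w_*h)\,d\sigma\,dv_*,$$

where angular integrals are principal values. A weak solution with datum $\phi_0$ satisfies

$$-(\phi_0,\Phi(0))-\int\phi\,Y\Phi=\int\big(\phi\,L_{w+\phi}\Phi+w\,L_\phi\Phi\big)\tag{1.1}$$

for all $\Phi\in C_c^\infty([0,T)\times\mathbb R^{2d})$.

### Previous results

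Alexandre, Morimoto, Ukai, Xu and Yang [1] proved uniqueness assuming a weighted $L^\infty_{t,x}H^{2s}_v$ bound. Henderson, Snelson and Tarfulea [2] proved weak–strong uniqueness for Hölder data without vacuum. Alonso, Gualdani and Sun [3] used multipliers of negative order to treat continuous solutions of Landau-type models. The result we reprove is the following, in which $\Delta_j$ are the Littlewood–Paley blocks in $x$.

**Theorem A** (Deng–Sakamoto [4, Theorem 1.1]). *Let $\gamma<-2s$. There are $r\in(2,\infty)$ and $\ell>0$, depending only on $d,\gamma,s$, with the following property. Suppose that two weak solutions satisfy $\mu+w\phi_1\ge C_{\rm low}^{-1}\mu^{L_0}$ and*

$$\|\langle v\rangle^\ell\phi_2\|_{L^\infty_t(L^r_{x,v}\cap L^2_{x,v})}\le M_0,\qquad\sum_{j\ge0}(j+1)^2\|\Delta_j\langle v\rangle^{|\gamma|+d+1}\phi_1\|^2_{L^\infty_{t,x}L^r_v}\le M_0.$$

*Then $\|\phi_1-\phi_2\|_{L^2_{t,x,v}}\le C\|\phi_{1,0}-\phi_{2,0}\|_{L^2_{x,v}}$, where $C$ depends only on $T,M_0,C_{\rm low},L_0$ and the kernel. In particular, equal data give equal solutions.*

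To our knowledge, the only existing proof is that of [4]. It uses three coupled dyadic decompositions, paraproducts, Weyl calculus, and commutators of the collision operator with frequency projections. It also imports sharp collision estimates from earlier work.

For the Landau equation, Wang [5] recently proved uniqueness of uniformly continuous solutions by duality. That proof relies on the Dong–Yastrzhembskiy estimates for second-order kinetic equations and on the continuity of both solutions.

### What is new

Fix

$$\alpha=\tfrac14\min\{s,\ \gamma+s+\tfrac d2\},\qquad 12d/\alpha\le r<\infty.$$

**Theorem B.** *There is $\kappa=\kappa(d,\gamma,s,C_b)>0$ with the following property. Let $M>0$ and $c_0,\delta_0\in(0,1]$. Let $\phi_1,\phi_2$ be weak solutions on $[0,T]$ such that*

- **(H1)** $\mu+w\phi_1\ge c_0\mathbf 1_{\{|v|\le1\}}$ *a.e.;*
- **(H2)** $\|\langle v\rangle^{d+1}\phi_1\|_{L^\infty_{t,x}L^r_v}+\|\langle v\rangle^{13(d+1)}\phi_2\|_{L^\infty_tL^r_{x,v}}\le M$;
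- **(H3)** $\|\phi_1(t,x)-\phi_1(t,x_0)\|_{L^2_v}\le\kappa c_0$ *for a.e. $(t,x,x_0)$ with $|x-x_0|\le\delta_0$.*

*Then*

$$\|e^{-\lambda t}(\phi_1-\phi_2)\|_{L^2_{t,x,v}}\le C\|\phi_{1,0}-\phi_{2,0}\|_{L^2_{x,v}},$$

*where $\lambda$ and $C$ depend only on $d,\gamma,s,C_b,r,M,c_0,\delta_0$.*

**Theorem B implies Theorem A.** Take $\ell=13(d+1)$. Condition (H1) is clear. Let $b_j$ be the norm of the $j$-th block in Theorem A. By Cauchy–Schwarz, $\sum b_j\lesssim M_0^{1/2}$, which gives (H2). By Bernstein's inequality,

$$\|\phi_1(t,x)-\phi_1(t,x_0)\|_{L^2_v}\lesssim\sum_j\min(1,2^j|x-x_0|)\,b_j\lesssim M_0^{1/2}\big(2^J|x-x_0|+J^{-1/2}\big)$$

for every $J\ge1$. Choosing $J$ large and then $\delta_0$ small gives (H3). ∎

Condition (H3) holds for any modulus of continuity in $x$. It also holds without continuity if $\phi_1$ is small in $L^\infty_{t,x}L^2_v$. A positive lower bound is needed only on one ball, and neither solution is assumed to lie in $L^2_{x,v}$.

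The main contribution is the simpler proof. Its key step is Lemma 2, a pointwise bound for the frozen collision operator in terms of a *negative* Sobolev norm of its coefficient. This one bound has three uses:

1. It lets us freeze the coefficient in $x$.
2. It lets us freeze the coefficient in $v$, because small translations change an $L^2$ function little in a negative norm.
3. It controls the nonlinear term through velocity averaging.

We need no frequency decomposition, symbolic calculus, or quoted coercivity or trilinear estimate. The collision operator is commuted only with multiplication operators. The outside tools are textbook facts such as Plancherel's theorem, Schur's test and Sobolev embedding.

**Credit.** Duality is Holmgren's method, used for the Landau equation in [5]. The idea of combining a negative norm on the first argument of $\Gamma$ with averaging is from [4]. The change of variables (2.5) is from [6], and the splitting of $w_*'-w_*$ in Lemma 1 is standard and appears in [4]. The symmetry of the symbol is Bobylev's identity [7], and the anisotropic weight is essentially that of [8]. Lemmas 5 and 6 are versions of classical estimates [9, 10, 11], and the proof of Lemma 6 is in the spirit of [12]. We prove all of these in the form we use.

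### Notation

We write $\|\cdot\|$ for the $L^2$ norm in all variables present. We set $\|h\|_{H^\tau_l}=\|\langle v\rangle^lh\|_{H^\tau_v}$ and $L^2_l=H^0_l$, and

$$k=2d+2,\qquad N=2k,\qquad N'=2k+2N+1.$$

Thus $N'+d=13(d+1)$. Fix a smooth $\chi$ with $\mathbf 1_{B_1}\le\chi\le\mathbf 1_{B_2}$, and write $\varphi_R=\varphi(\cdot/R)$ for any function $\varphi$. Implicit constants may depend on the parameters listed in Theorem B, but not on $T$, $\lambda$ or $v_0$.

Multiplication by $\varphi$ has norm $\lesssim\|\varphi\|_{C^2}$ on $H^\tau$ for $|\tau|\le2$. Together with $|e^{iy\cdot\eta}-1|\lesssim|y|^\alpha|\eta|^\alpha$, this gives

$$\|G(\cdot+y)\|_{H^{-\alpha}_k}\lesssim\langle y\rangle^k\|G\|_{H^{-\alpha}_k},\qquad\|G(\cdot+y)-G\|_{H^{-\alpha}_k}\lesssim|y|^\alpha\|G\|_{L^2_k},\tag{1.2}$$

the second for $|y|\le1$.

## 2. Collision terms of lower order

In Sections 2 and 3, functions depend only on $v$. Put $u=v-v_*$ and $\sigma=\cos\theta\,\frac u{|u|}+\sin\theta\,\omega$ with $\omega\perp u$. Then $b\,d\sigma=\beta(\theta)\,d\omega\,d\theta$, and we always integrate in $\omega$ first. We have

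$$z:=v'-v=v_*-v_*'=-\sin^2\tfrac\theta2\,u+\tfrac12|u|\sin\theta\,\omega,\qquad|v'-v_*|=|v-v_*'|=|u|\cos\tfrac\theta2,\tag{2.1}$$

and $|z|\le\theta|v'-v_*|\le\theta|u|$. Also,

$$\int\min(1,\theta^2X)\,\beta(\theta)\,d\theta\lesssim X^s\qquad(X\ge0).\tag{2.2}$$

Let $\|\varphi\|_{C^2}\le1$, $R\ge1$, $y\in\mathbb R^d$ and $D=\varphi_R(y\pm z)-\varphi_R(y)$. Since $\omega$ has mean zero, Taylor's formula bounds the $\omega$-averages of $D$ and $|D|^2$ by $C\min(1,\theta^2\langle u\rangle^2/R)$. Hence

$$\Big|\int bD\,d\sigma\Big|+\int b|D|^2\,d\sigma\lesssim R^{-s}\langle u\rangle^{2s}.\tag{2.3}$$

We have $\gamma+2s\le0$, and $r>d/(d+\gamma)$ because $d+\gamma>4\alpha$. Hölder's inequality therefore gives

$$\sup_v\int|u|^\gamma\langle u\rangle^{2s}|g_*|\,dv_*\lesssim\|g\|_{L^1}+\|g\|_{L^r}\lesssim\|\langle v\rangle^{d+1}g\|_{L^r}.\tag{2.4}$$

In particular, $L_gh$ is bounded when $g\in L^1\cap L^r$ and $h\in C^2_b$. So (1.1) makes sense under (H2).

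Finally, for fixed $v_*$ and $\theta$,

$$\iint|u|^\gamma\Psi(v')\,d\omega\,dv=\cos^{-d-\gamma}\tfrac\theta2\iint|u|^\gamma\Psi(v)\,d\omega\,dv.\tag{2.5}$$

To see this, use polar coordinates centered at $v_*$. The direction of $v'-v_*$ is uniformly distributed, by rotation invariance, and its length is $|u|\cos\frac\theta2$.

Call $g$ *admissible* if $wg\ge c_0\mathbf 1_{B_1}$ and $\|\langle v\rangle^{d+1}(g-w)\|_{L^r}\le M$. For any $G$, and for admissible $g$, define

$$A_Gh=\iint BG_*(h'-h)\,d\sigma\,dv_*,\qquad\|h\|_E^2=\|h\|^2+\iiint Bw_*g_*(h'-h)^2\,d\sigma\,dv_*\,dv.$$

**Lemma 1.** *Let $g$ be admissible, $G=wg$, $R\ge1$, and let $h\in C_c^\infty$ be real. Then:*

(a) $\|(L_g-A_G)h\|\lesssim\|h\|_E$.

(b) $\|[A_G,\varphi_R]h\|+\|[L_g,\varphi_R]h\|\lesssim R^{-s/2}\|\varphi\|_{C^2}\|h\|_E$.

(c) $\|h\|_E^2\le-2(A_Gh,h)+C\|h\|^2$ *and* $\|h\|_E^2\le-4(L_gh,h)+C\|h\|^2$.

*Proof.* Let $d\pi=Bg_*\,d\sigma\,dv_*$, a positive measure. Apply (2.5) to $\Psi=\min(1,\theta^2|\cdot-v_*|^2)h^2$, and then use (2.2) and (2.4). This gives

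$$\iint\min(1,|z|^2)\,h'^2\,d\pi\,dv\lesssim\|h\|^2.\tag{2.6}$$

(a) Let $\nu=w^{1/2}$ and $D=\nu_*'-\nu_*$, so that $w_*'-w_*=2\nu_*D+D^2$. Then

$$(L_g-A_G)h=2\int D\,\nu_*(h'-h)\,d\pi+2h\int\nu_*D\,d\pi+\int D\cdot Dh'\,d\pi.$$

By (2.3) and (2.4), both $\int D^2d\pi$ and $\int\nu_*D\,d\pi$ are bounded in $v$. Apply Cauchy–Schwarz in $d\pi$ to the first and third terms, and use (2.6) for the third.

(b) Now let $D=\varphi_R'-\varphi_R$. Then

$$[A_G,\varphi_R]h=\int D\,w_*(h'-h)\,d\pi+h\int w_*D\,d\pi,\qquad[L_g-A_G,\varphi_R]h=\int D\,(w_*'-w_*)h'\,d\pi.$$

These three terms are estimated exactly as the three terms in (a).

(c) Use $2h(h'-h)=(h'^2-h^2)-(h'-h)^2$, first for $\theta\ge\theta_0$, and then let $\theta_0\to0$. Since $\cos^{-d-\gamma}\frac\theta2-1=O(\theta^2)$, (2.5) and (2.4) bound the contribution of $h'^2-h^2$ by $C\|h\|^2$. This proves the first inequality. The second follows from (a) and Young's inequality. ∎

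## 3. The symbol

For fixed $u$, the jump $z$ does not depend on $v$. So $h\mapsto\int b\,(h-h')\,d\sigma$ is a Fourier multiplier. Write $|u\wedge\eta|^2=|u|^2|\eta|^2-(u\cdot\eta)^2$. By (2.1), the symbol is

$$
\begin{aligned}
m(u,\eta)&=\int b\,(1-e^{iz\cdot\eta})\,d\sigma\\
&=\int_0^{\pi/2}\!\!\int_{\mathbb S^{d-2}}\Big[1-e^{-i\sin^2\frac\theta2\,u\cdot\eta}\cos\big(\tfrac12\sin\theta\,|u\wedge\eta|\,\omega_1\big)\Big]d\omega\,\beta(\theta)\,d\theta.
\end{aligned}\tag{3.1}
$$

We need three properties of $m$:

$$|m(u,\eta)|\lesssim\big(|u||\eta|+|u\wedge\eta|^2\big)^s,\tag{3.2}$$

$$\operatorname{Re}m\ge0,\qquad1+\operatorname{Re}m(u,\eta)\gtrsim|u\wedge\eta|^{2s},\tag{3.3}$$

$$|m(u+u_1,\eta)-m(u,\eta)|\le|m(u_1,\eta)|+2|m(u_1,\eta)|^{1/2}|m(u,\eta)|^{1/2}.\tag{3.4}$$

The first follows from $|1-e^{ip}\cos q|\le\min(2,|p|+q^2)$ and (2.2).

For the second, use $1-\cos p\cos q\ge1-|\cos q|$, which is at least $q^2/3$ when $|q|\le1$. If $|u\wedge\eta|\ge1$, integrate this over $\theta\le|u\wedge\eta|^{-1}$.

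For the third, (3.1) shows that $m(u,\eta)=m(\eta,u)$. Hence $m(u,\eta)=\int(1-e^{iz\cdot u})\,d\nu_\eta(z)$ for a positive measure $\nu_\eta$ that does not depend on $u$. Therefore

$$m(u+u_1,\eta)-m(u,\eta)=m(u_1,\eta)-\int(1-e^{iz\cdot u})(1-e^{iz\cdot u_1})\,d\nu_\eta.$$

Now apply Cauchy–Schwarz, noting that $\int|1-e^{iz\cdot u}|^2d\nu_\eta=2\operatorname{Re}m(u,\eta)$.

Fix $v_0\in\mathbb R^d$. Define a weight and, for a coefficient $K\in L^2_k$, a frozen symbol:

$$a(\eta)=1+\langle v_0\rangle^\gamma\big(|\eta|^2+|v_0\wedge\eta|^2\big)^s,\qquad p_K(\eta)=\int K(y)\,|v_0-y|^\gamma m(v_0-y,\eta)\,dy.$$

Then $\langle v_0\rangle^\gamma\langle\eta\rangle^{2s}\le a\lesssim\langle\eta\rangle^{2s}$. The substitution $u=v_0-y$ gives the exact formula

$$A_Gh(v)=-\big(p_K(D)h\big)(v)\qquad\text{with }K=G(\cdot+v-v_0).\tag{3.5}$$

**Lemma 2 (key estimate).** *We have $|p_K|\le C\|K\|_{H^{-\alpha}_k}\,a$. Moreover, for each $h\in C_c^\infty$ there is a function $h^\sharp$ such that $\|h^\sharp\|\le C\|a(D)h\|$ and*

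$$|p_K(D)h(v)|\le\|K\|_{H^{-\alpha}_k}\,h^\sharp(v)\qquad\text{for all }v\text{ and all }K\in L^2_k.$$

*Here $C$ depends only on $d,\gamma,s,C_b$.*

*Proof.* Write $u=v_0-y$, $W(u)=\langle y\rangle^{-k}|u|^\gamma$ and $n_\eta(u)=W(u)m(u,\eta)$. It suffices to prove

$$\|n_\eta\|_{H^\alpha_u}\lesssim a(\eta).\tag{3.6}$$

Indeed, set $h^\sharp(v)=\|W(u)\,m(u,D)h(v)\|_{H^\alpha_u}$. Both pointwise bounds then follow from the duality of $H^\alpha$ and $H^{-\alpha}$. The bound for $\|h^\sharp\|$ is Plancherel's theorem in $v$.

To prove (3.6), put $[u]=\min(1,|u|)$ and $\tilde a=\langle v_0\rangle^{|\gamma|}a(\eta)$. We have

$$|u||\eta|+|u\wedge\eta|^2\lesssim\langle y\rangle^2\big(\langle v_0\rangle^2+|\eta|^2+|v_0\wedge\eta|^2\big).$$

Since $2s\le|\gamma|$ and $\langle\eta\rangle^{2s}\le\tilde a$, (3.2) yields

$$|m(u_1,\eta)|\lesssim|u_1|^s\tilde a\quad(|u_1|\le1),\qquad|m(u,\eta)|\lesssim[u]^s\langle y\rangle^2\tilde a.$$

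Peetre's inequality gives $|u|^\gamma\lesssim[u]^\gamma\langle v_0\rangle^\gamma\langle y\rangle^d$. Hence

$$|n_\eta(u)|\lesssim[u]^{\gamma+s}\langle y\rangle^{-d}a(\eta).\tag{3.7}$$

Let $|u_1|\le1/3$. If $|u|\ge2|u_1|$, then $|W(u+u_1)-W(u)|\lesssim W(u)|u_1|/[u]$. Together with (3.4), this gives

$$|n_\eta(u+u_1)-n_\eta(u)|\lesssim\Big(\frac{|u_1|}{[u]}\Big)^{s/2}[u]^{\gamma+s}\langle y\rangle^{-d}a(\eta)\le|u_1|^{2\alpha}V(u)\,a(\eta),$$

where $V(u)=[u]^{\gamma+s-2\alpha}\langle v_0-u\rangle^{-d}$. If $|u|<2|u_1|$, then (3.7) bounds the same difference by $C|u_1|^{2\alpha}\big(V(u)+V(u+u_1)\big)a(\eta)$.

Since $\gamma+s-2\alpha>-d/2$, the function $V$ is bounded in $L^2$ uniformly in $v_0$. Thus $\|n_\eta\|\lesssim a(\eta)$ and $\|n_\eta(\cdot+u_1)-n_\eta\|\lesssim|u_1|^{2\alpha}a(\eta)$. The Gagliardo formula for the $H^\alpha$ norm now gives (3.6). ∎

**Lemma 3 (upper bounds).** *Let $h\in C_c^\infty$.*

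(a) *If $g$ is admissible, then $\|L_gh\|+\|h\|_E\lesssim\|h\|_{H^{2s}_N}$.*

(b) *If $f\in L^1\cap L^r$, then $\|L_fh\|_{L^2_{-N'}}\lesssim\|f\|_{H^{-\alpha}_{-N}}\|h\|_{H^{2s}_{-N}}$.*

*Proof.* Take $v_0=0$ in (3.5). Lemma 2 and (1.2) give, for any $G\in L^2_k$,

$$\|A_Gh\|_{L^2_{-k}}\lesssim\|G\|_{H^{-\alpha}_k}\|h\|_{H^{2s}}.\tag{3.8}$$

(a) Let $G=wg$. By Lemma 1(c) and (3.8), $\|h\|_E\lesssim\|h\|_{H^{2s}_k}$. With $h_1=\langle v\rangle^kh$, write

$$L_gh=\langle v\rangle^{-k}A_Gh_1+[A_G,\langle v\rangle^{-k}]h_1+(L_g-A_G)h.$$

By (3.8) and Lemma 1, each term has norm $\lesssim\|h\|_{H^{2s}_{2k}}$.

(b) Let $L_f^\psi$ denote $L_f$ with $w$ replaced by $\psi$, and let $e_\zeta(v)=e^{i\zeta\cdot v}$. Since $v_*'=v+v_*-v'$,

$$L_f^{e_\zeta}h=e_\zeta\,A_{e_\zeta f}(e_{-\zeta}h).$$

Fourier inversion and (3.8) therefore give, for compactly supported $f$,

$$\|L^\psi_fh\|_{L^2_{-k}}\lesssim c(\psi)\|f\|_{H^{-\alpha}_k}\|h\|_{H^{2s}},\qquad c(\psi)=\int\langle\zeta\rangle^4|\hat\psi(\zeta)|\,d\zeta.$$

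It remains to move the weights. Write $w=\sum_{j\ge0}w_j$, with $w_0=\chi w$ and $w_j=(\chi_{2^j}-\chi_{2^{j-1}})w$. Then $c(w_j)$ decays faster than any power of $2^{-j}$.

The integrand of $L_f^{w_j}h$ vanishes unless $v_*$ or $v_*'$ lies in $B_{2^{j+1}}$. If also $|v|\le2^i$, then (2.1) forces $v,v_*,v'\in B_R$ with $R=2^{i+j+3}$. So on $B_{2^i}$ we may replace $f$ and $h$ by $\chi_Rf$ and $\chi_Rh$. This gives

$$\|L_f^{w_j}h\|_{L^2(B_{2^i})}\lesssim c(w_j)\,2^{(i+j)(2k+2N)}\|f\|_{H^{-\alpha}_{-N}}\|h\|_{H^{2s}_{-N}}.$$

Multiply by $2^{-iN'}$ and sum over $i,j\ge0$. ∎

**Lemma 4 (freezing).** *Let $g,g^0$ be admissible and $p=p_{wg^0}$. Let $0<\delta\le1/3$ and $\rho=\chi((v-v_0)/\delta)$. There are $c_1,C_1>0$, depending only on $d,\gamma,s,C_b$, such that $1+\operatorname{Re}p\ge c_1c_0\,a$ and, for $h\in C_c^\infty$,*

$$\|\rho L_gh+p(D)(\rho h)\|\le\big(C_1\|g-g^0\|+C\delta^\alpha\big)\|a(D)(\rho h)\|+C_\delta\|h\|_E.$$

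*Proof.* By (3.3), $\operatorname{Re}p\ge0$ and

$$1+\operatorname{Re}p\gtrsim c_0\langle v_0\rangle^\gamma\int_{B_1}|(v_0-y)\wedge\eta|^{2s}\,dy.$$

The parallelogram law gives $\max_\pm|(v_0\pm y)\wedge\eta|^2\ge|v_0\wedge\eta|^2+|y\wedge\eta|^2$. Also $\int_{B_1}|y\wedge\eta|^{2s}dy=c|\eta|^{2s}$ with $c>0$, because $d\ge2$. This proves the lower bound.

For the second claim, put $G=wg$ and first consider the region $|v-v_0|\le3\delta$. By Lemma 1(a,b), replacing $\rho L_gh$ by $A_G(\rho h)$ costs at most $C_\delta\|h\|_E$. By (3.5),

$$\big(A_G+p(D)\big)(\rho h)(v)=p_K(D)(\rho h)(v),\qquad K=w(g^0-g)+\big(G-G(\cdot+v-v_0)\big).$$

Lemma 2 and (1.2) give the required bound in this region.

In the region $|v-v_0|>3\delta$ we have $\rho L_gh=0$ and

$$p(D)(\rho h)(v)=-\iint(wg^0)(v_0-u)\,|u|^\gamma b\,\mathbf 1_{\{|z|\ge\delta\}}\,(\rho h)(v+z)\,d\sigma\,du.$$

This is a convolution with a measure of mass $\lesssim\delta^{-2s}$, by (2.2) and (2.4). Its norm is at most $C_\delta\|h\|$. ∎

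By Lemma 3(a) and density, $L_g$ and the estimates above extend to compactly supported $h\in H^{2s}$.

## 4. Two estimates for the transport operator

From now on, functions live on $(0,T)\times\mathbb R^{2d}$. Let $\hat h$ be the Fourier transform in $(x,v)$. For fixed $(\xi,\eta)$ put

$$\eta(t)=\eta-t\xi,\qquad y(t)=\hat h(t,\xi,\eta(t)).$$

This change of variables preserves measure and turns $Y$ into $d/dt$. Both lemmas below are therefore statements about scalar ODEs. We write $\hat S(t)=\hat S(t,\xi,\eta(t))$.

**Lemma 5.** *Let $a=a_0+q^{s_0}$, where $a_0>0$, $0<s_0\le1$, and $q(\eta)$ is a nonnegative quadratic form. Let $P(t,\eta)=O(\langle\eta\rangle^2)$ be measurable, with $\operatorname{Re}P\ge c\,a$ for some $c>0$. For $S\in L^2$, the problem*

$$-Yh+P(t,D_v)h=S,\qquad h(T)=0$$

*has a unique solution in $L^2$, and $\|a(D_v)h\|\le\frac6c\|S\|$.*

*Proof.* Write $a(t)=a(\eta(t))$. Solving the ODE gives

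$$a(t)|y(t)|\le\int_t^T\mathcal K(t,\tau)|\hat S(\tau)|\,d\tau,\qquad\mathcal K(t,\tau)=a(t)\,e^{-c\int_t^\tau a}.$$

Clearly $\int_0^\tau\mathcal K\,dt\le1/c$. Since $\eta(t)=2\eta(t+t')-\eta(t+2t')$, we have $a(t)\le9\big(a(t+t')+a(t+2t')\big)$. Integrating over $0<t'<(\tau-t)/2$ gives

$$(\tau-t)\,a(t)\le27\int_t^\tau a.\tag{4.1}$$

Hence $\int_t^T\mathcal K\,d\tau\le27/c$. Apply Schur's test and integrate in $(\xi,\eta)$. ∎

**Lemma 6 (averaging).** *Let $\lambda\ge1$. Suppose that $h\in L^2$ solves $(\lambda+Y)h=S$, $h(0)=h_0$, in the weak sense. Then*

$$\|h\|_{L^2_tH^{\alpha/12}_xH^{-\alpha}_v}\lesssim\lambda^{-\alpha/12}\big(\|h_0\|+\|h\|+\|S\|_{L^2_{t,x}H^{-2}_v}\big).$$

*Proof.* Put $X=\lambda+|\xi|$, $I=\{t\in\mathbb R:|\eta(t)|\le X^{1/6}\}$ and

$$\Theta(t)=\int_0^\infty e^{-(2\lambda+X^{2/3})\tau}\,\mathbf 1_I(t+\tau)\,d\tau.$$

We have

$$\int_0^\infty e^{-2\lambda\tau}\mathbf 1_I(t+\tau)\,d\tau\le\min\Big(\frac1\lambda,\frac{2X^{1/6}}{|\xi|}\Big)\le3X^{-5/6}.$$

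If $t+\tau\in I$, then $|\eta(t)|\le X^{1/6}+\tau X$, so $\langle\eta(t)\rangle^2e^{-X^{2/3}\tau}\lesssim X^{2/3}$. Consequently,

$$\big(X^{2/3}+\langle\eta(t)\rangle^2\big)\Theta(t)\lesssim X^{-1/6}.$$

Since $y'+\lambda y=\hat S$,

$$(\Theta|y|^2)'=(X^{2/3}\Theta-\mathbf 1_I)|y|^2+2\Theta\operatorname{Re}(\hat S\bar y).$$

Integrating over $(0,T)$ gives

$$\int_0^T\mathbf 1_I|y|^2\,dt\lesssim X^{-1/6}Q,\qquad Q=|y(0)|^2+\int_0^T\big(|y|^2+\langle\eta(t)\rangle^{-4}|\hat S|^2\big)dt.$$

Outside $I$ we have $\langle\eta(t)\rangle^{-2\alpha}\le X^{-\alpha/3}$. Hence $\int_0^T\langle\eta(t)\rangle^{-2\alpha}|y|^2dt\lesssim X^{-\alpha/3}Q$. Use $X^2\ge\lambda\langle\xi\rangle$ and integrate in $(\xi,\eta)$. ∎

## 5. The adjoint equation

Put $g_i=w+\phi_i$ and $L=L_{g_1(t,x)}$. By (H1) and (H2), $g_1(t,x)$ is admissible for a.e. $(t,x)$, and we define $\|\cdot\|_E$ using this coefficient. In (H3) we take

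$$\kappa=c_1/(24C_1).$$

**Proposition 7.** *There is $\lambda_0\ge1$ with the following property. For $\lambda\ge\lambda_0$ and real $S\in L^2$, there are $\Phi_j\in C_c^\infty([0,T)\times\mathbb R^{2d})$ such that $(\lambda-Y-L)\Phi_j\to S$ in $L^2$ and*

$$\|\Phi_j(0)\|+\lambda\|\Phi_j\|+\|\Phi_j\|_{L^2_{t,x}H^{2s}_{-N}}\lesssim\|S\|.$$

*Proof.* **Step 1: a regularized problem.** Let $0<\varepsilon<1$ and $\bar\chi=\chi(\varepsilon v)$. We solve

$$(\lambda-Y-\varepsilon\Delta_v)H-\bar\chi L(\bar\chi H)=S,\qquad H(T)=0.\tag{5.1}$$

By Lemma 3(a), and since $s<1$, we have

$$\|\bar\chi L(\bar\chi H)\|\le\tfrac1{12}\|(\lambda-\varepsilon\Delta_v)H\|$$

when $\lambda$ is large in terms of $\varepsilon$. Lemma 5 with $P=a=\lambda+\varepsilon|\eta|^2$ and a Neumann series then give a solution with $H\in L^2_{t,x}H^2_v$ and $YH\in L^2$. Multiplying by an exponential in $t$ gives such a solution for every $\lambda$.

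Put $h=\bar\chi H$. Multiply (5.1) by $H$, integrate over $(t,T)\times\mathbb R^{2d}$, and apply Lemma 1(c) to $(Lh,h)$. For $\lambda\ge\lambda_0$, with $\lambda_0$ independent of $\varepsilon$, we get

$$\sup_t\|H(t)\|^2+\lambda\|H\|^2+\varepsilon\|\nabla_vH\|^2+\iint\|h\|_E^2\,dx\,dt\lesssim\|S\|\|H\|.$$

Set $\mathcal R(t,x)=\|S\|_{L^2_v}+\|h\|_E+\varepsilon\|H\|_{H^1_v}$. It follows that

$$\sup_t\|H(t)\|+\lambda\|H\|+\|\mathcal R\|\lesssim\|S\|.\tag{5.2}$$

**Step 2: freezing.** Let $|v_0|\le\varepsilon^{-1}-1$, $x_0\in\mathbb R^d$ and $\delta\le\delta_0/3$. Put

$$\rho=\chi((v-v_0)/\delta),\qquad\psi=\chi((x-x_0)/\delta),\qquad U=\psi\rho h=\psi\rho H.$$

Let $a$ and $p(t,\eta)$ be as in Lemma 4, with $g^0=g_1(t,x_0)$. Then

$$
\begin{aligned}
\big(\lambda-Y-\varepsilon\Delta_v+p(t,D_v)\big)U={}&\psi\big(\rho Lh+p(t,D_v)(\rho h)\big)\\
&+\psi\rho S-(v\cdot\nabla_x\psi)\rho h-\varepsilon\psi[\Delta_v,\rho]H.
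\end{aligned}
$$

For a.e. $x_0$, Lemmas 4 and 5 and (H3) give

$$\|a(D_v)U\|\le\frac6{c_1c_0}\Big[(C_1\kappa c_0+C\delta^\alpha)\|a(D_v)U\|+C_\delta\langle v_0\rangle\big\|\mathbf 1_{\{|x-x_0|\le2\delta\}}\mathcal R\big\|\Big].$$

Fix $\delta$ so small that $6C\delta^\alpha\le c_1c_0/4$. The coefficient of $\|a(D_v)U\|$ on the right is then at most $1/2$. This norm is finite, so we can absorb it.

Square the resulting inequality and integrate in $x_0$. Using (5.2) and $\langle\eta\rangle^{2s}\le\langle v_0\rangle^da$, we obtain

$$\|\rho h\|_{L^2_{t,x}H^{2s}}\lesssim\langle v_0\rangle^{d+1}\|S\|.$$

Let $R\ge1$ and $\varepsilon^{-1}\ge2R+2$. The function $\chi_R(v)h$ is a fixed multiple of $\int_{|v_0|\le2R+1}\chi_R\,\rho h\,dv_0$. Minkowski's inequality gives

$$\|\chi_Rh\|_{L^2_{t,x}H^{2s}_{-N}}\lesssim\int\langle v_0\rangle^{d+1-N}dv_0\ \|S\|\lesssim\|S\|.\tag{5.3}$$

**Step 3: passage to the limit.** Extend $h$, $H$ and $S$ by zero for $t>T$. On $(0,\infty)\times\mathbb R^{2d}$,

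$$(\lambda-Y-L)(\chi_Rh)=\chi_RS-[L,\chi_R]h+\varepsilon\chi_R\Delta_vH.$$

By Lemma 1(b) and (5.2), the commutator has norm $\lesssim R^{-s/2}\|S\|$. The last term tends to zero in distributions as $\varepsilon\to0$.

For fixed $R$, let $h^R$ be a weak limit of $\chi_Rh$ in $L^2_{t,x}H^{2s}$ along a sequence $\varepsilon\to0$. By Lemma 3(a), $L$ is bounded from this space to $L^2$ on functions supported in $|v|\le2R$. Hence $Yh^R\in L^2$, and

$$(\lambda-Y-L)h^R\to S\quad\text{in }L^2\text{ as }R\to\infty.$$

By (5.2) and (5.3),

$$\|h^R\|_{L^\infty_tL^2_{x,v}}+\lambda\|h^R\|+\|h^R\|_{L^2_{t,x}H^{2s}_{-N}}\lesssim\|S\|.$$

Finally we smooth $h^R$. First cut it off at large $|x|$. Then mollify it in $(t,x)$ with a kernel that samples only strictly later times; this operation commutes with $Y$. Then mollify it in $v$.

Performed in this order, each operation makes an arbitrarily small change in the norm $\|\cdot\|_{L^2_{t,x}H^{2s}}+\|Y\cdot\|$. None increases the $L^\infty_tL^2_{x,v}$ norm. The result lies in $C_c^\infty([0,T)\times\mathbb R^{2d})$, and a diagonal choice gives the $\Phi_j$. ∎

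## 6. Proof of Theorem B

Let $f=\phi_1-\phi_2$. We may assume that $f_0=\phi_{1,0}-\phi_{2,0}$ lies in $L^2$. We do not yet know that $f\in L^2$, so for $n\ge1$ and $\lambda\ge\lambda_0$ we put

$$\vartheta=e^{-\lambda t}\langle x/n\rangle^{-d},\qquad\tilde f=\vartheta f,\qquad J=(v\cdot\nabla_x\vartheta)f.$$

By (H2) and Hölder's inequality, $\|\langle v\rangle^{d/2+1}\tilde f\|\lesssim n^{d/2}$. Also

$$|J|\le d\,\frac{|v|}n|\tilde f|\le d\Big(1+\big(\tfrac{|v|}n\big)^{d/2+1}\Big)|\tilde f|.$$

Hence

$$\|J\|\lesssim\|\tilde f\|+1/n.\tag{6.1}$$

Subtract the identities (1.1) for $\phi_1$ and $\phi_2$, using the test function $\vartheta\Phi$. This gives

$$\int\tilde f\,(\lambda-Y-L)\Phi=(\vartheta(0)f_0,\Phi(0))+\int J\Phi+\int g_2\,L_{\tilde f}\Phi.\tag{6.2}$$

By (H2), $\|g_2(t,x)\|_{L^2_{N'}}\lesssim1+\mathcal B(t,x)$ for a function $\mathcal B\ge0$ with $\|\mathcal B\|_{L^\infty_tL^r_x}\le M$. Define

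$$Z=\big\|(1+\mathcal B)\,\|\tilde f\|_{H^{-\alpha}_{-N}}\big\|_{L^2_{t,x}}.$$

This is finite, because $r\ge4$ and $\|f\|_{L^2_v}\in L^\infty_{t,x}+L^\infty_tL^r_x$. By Lemma 3(b),

$$\Big|\int g_2\,L_{\tilde f}\Phi\Big|\lesssim Z\,\|\Phi\|_{L^2_{t,x}H^{2s}_{-N}}.\tag{6.3}$$

**Duality.** Insert in (6.2) the test functions of Proposition 7 with $S=\tilde f$. The left side tends to $\|\tilde f\|^2$. Therefore

$$\|\tilde f\|\lesssim\|f_0\|+\lambda^{-1}\|J\|+Z.\tag{6.4}$$

**Averaging.** Replace $\Phi$ by $\langle v\rangle^{-N}\Phi$ in (6.2). Lemma 3(a) and (6.3) show that $\langle v\rangle^{-N}\tilde f$ satisfies the equation of Lemma 6. Its datum has norm at most $\|f_0\|$, and its source has norm $\lesssim\|\tilde f\|+\|J\|+Z$ in $L^2_{t,x}H^{-2}_v$.

Since $d/r\le\alpha/12$, Sobolev embedding gives $H^{\alpha/12}_x\subset L^2_x\cap L^q_x$ for $\frac1q=\frac12-\frac1r$. This also holds for functions with values in a Hilbert space. Hölder's inequality and Lemma 6 now yield

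$$Z\lesssim\|\langle v\rangle^{-N}\tilde f\|_{L^2_tH_x^{\alpha/12}H_v^{-\alpha}}\lesssim\lambda^{-\alpha/12}\big(\|f_0\|+\|\tilde f\|+\|J\|+Z\big).\tag{6.5}$$

**Conclusion.** Combining (6.1), (6.4) and (6.5), we obtain

$$\|\tilde f\|+Z\le C\big(\|f_0\|+1/n\big)+C\lambda^{-\alpha/12}\big(\|\tilde f\|+Z\big),$$

with $C$ independent of $\lambda$, $n$ and $T$. Fix $\lambda$ so large that $C\lambda^{-\alpha/12}\le1/2$. Then

$$\|\tilde f\|+Z\lesssim\|f_0\|+1/n.\tag{6.6}$$

Let $n\to\infty$. Monotone convergence gives $\|e^{-\lambda t}f\|\lesssim\|f_0\|$. This proves Theorem B, and hence Theorem A. ∎

## Appendix. The auxiliary energy of Deng and Sakamoto

The last display in the proof in [4] also bounds an auxiliary dyadic energy, uniformly in time. We do not need this bound, but the same argument recovers it. Up to a constant, the energy is

$$\mathcal E(f)=\sum_{i,j,j'\ge0}\Omega_{jj'}^{-2}\,\|\Pi_{ijj'}R_if\|^2,\qquad\Omega_{jj'}=2^{s(j'+j/(1+2s))}.$$

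Here $R_i$ is a smooth dyadic cutoff to $\langle v\rangle\approx2^i$. For each $i$, the $\Pi_{ijj'}$ are uniformly bounded real Fourier multipliers whose supports have bounded overlap. On the support of $\Pi_{ijj'}$,

$$\Lambda(\xi,\eta):=\big(\langle\xi\rangle^{1/(1+2s)}+|\eta|\big)^s\lesssim2^{il}\,\Omega_{jj'}$$

for a fixed $l=l(d,\gamma,s)\ge0$.

Increase $N$ by $l+1$, and increase $N'$ and the weight exponent of $\phi_2$ by $2l+2$. Theorem A allows this, and the proofs above are unchanged. Keep $\lambda$ fixed as in (6.6), and put

$$\|\Psi\|_*=\|\Psi\|+\|\Lambda(D)\langle v\rangle^{-l-1}\Psi\|.$$

We claim that, for a.e. $t_1$ and all $\Psi\in C_c^\infty(\mathbb R^{2d})$,

$$|(f(t_1),\Psi)|\lesssim e^{\lambda t_1}\|f_0\|\,\|\Psi\|_*.\tag{A.1}$$

Run the proof of Proposition 7 on $[0,t_1]$, with $S=0$ and $H(t_1)=\Psi$. For existence and for Step 3, subtract the time-independent function $\Psi$. Step 1 gives (5.2) with $\|\Psi\|$ on the right.

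In Lemma 5, the terminal value adds to $y$ a term bounded by $|y(t_1)|e^{-c\int_t^{t_1}a}$. The weight $a$ of Step 2 satisfies $a(t)\lesssim\langle\eta(t_1)\rangle^{2s}+((t_1-t)|\xi|)^{2s}$. So (4.1) gives

$$\int_0^{t_1}a(t)^2e^{-2c\int_t^{t_1}a}\,dt\lesssim\sup_{t<t_1}\min\Big(a(t),\frac1{t_1-t}\Big)\lesssim\Lambda(\xi,\eta(t_1))^2.$$

Step 2 therefore acquires the extra term $C\|\Lambda(D)(\psi\rho\Psi)\|$. By Plancherel's theorem in $x_0$ and Peetre's inequality, its $L^2(dx_0)$ norm is

$$\lesssim\|\Lambda(D)(\rho\Psi)\|\lesssim\langle v_0\rangle^{l+1}\|\Psi\|_*.$$

The increase of $N$ compensates for this factor in (5.3).

We thus obtain test functions with $\Phi_j(t_1)=\Psi$ and $(\lambda-Y-L)\Phi_j\to0$. They satisfy the bounds of Proposition 7 with $\|\Psi\|_*$ in place of $\|S\|$. For a.e. $t_1$, identity (6.2) holds on $[0,t_1]$ with the additional term $(\tilde f(t_1),\Phi(t_1))$ on the left. Now (6.1), (6.3) and (6.6) give (A.1) as $n\to\infty$.

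By density, (A.1) applies to finite sums $\Psi=\sum\Omega_{jj'}^{-1}R_i\Pi_{ijj'}u_{ijj'}$ with $u_{ijj'}\in L^2$. Bounded overlap and the bound on $\Lambda$ give $\|\Psi\|_*^2\lesssim\sum\|u_{ijj'}\|^2$. By duality, $\mathcal E(f(t_1))\lesssim e^{2\lambda t_1}\|f_0\|^2$ for a.e. $t_1$.
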